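\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\OG}{OG}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{A short proof of the finiteness of the Chow ring of $\mathcal{M}_{5,10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that the rational Chow ring of $\M_{5,10}$ is a finitely generated $\QQ$-algebra. The argument applies equally to $\M_{5,11}$, and one further step shows that both rings are tautological.
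\end{abstract}

\maketitle

\section{Introduction}

The boundary of the moduli space of stable curves is assembled from moduli spaces $\M_{g,n}$ of smooth pointed curves, so questions about cycles on the former lead to questions about the latter. A basic one is whether the rational Chow ring $A^*(\M_{g,n})$ is finitely generated. A finer one is whether it is \emph{tautological}, that is, generated by the $\psi$ and $\kappa$ classes.

In genus $5$, the Chow ring was shown to be tautological by Izadi \cite{Iz} for $n=0$, by Canning and Larson \cite{CL} for $n\le 7$, and by Liu \cite{Liu1} for $n=8,9$. Liu \cite{Liu2} then proved finite generation for $n=10$. That proof classifies the ten-tuples of points on a canonical curve which impose dependent conditions on quadrics. It passes through six types of cubic scrolls and their degenerations, arrives at fifteen types of genus one quintics, and studies the moduli of pointed curves of each type. The sequel \cite{Liu3} builds on the same classification, with some computer calculations, to show that $A^*(\M_{5,10})$ is tautological in characteristic $0$. We prove the finiteness theorem without any classification, and gain one marked point.

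\begin{theorem}\label{main}
For $1\le n\le 11$, and in particular for $n=10$, the ring $A^*(\M_{5,n})$ is a finitely generated $\QQ$-algebra.
\end{theorem}

The classification is replaced by a statement about matrices.

\begin{theorem}\label{tool}
Let $n\ge1$. Let $B_1\subset (k^5)^n$ be the locus of tuples of column vectors $(v_1,\dots,v_n)$ such that the matrices $v_1v_1^\tr,\dots,v_nv_n^\tr$ satisfy exactly one nonzero linear relation up to scale. Then $A_*(B_1)$ is finite dimensional.
\end{theorem}

\textbf{Proof technique and outline of the paper.}
Let $\M^3_{5,n}\subset\M_{5,n}$ be the closed locus of hyperelliptic and trigonal curves, and let $\M^\circ$ be its complement. Like \cite{Liu1,Liu2,Liu3}, we reduce to $\M^\circ$ by the following published result. It is the only fact about Chow groups of moduli of curves that we quote to prove Theorem \ref{main}.

\begin{theorem}[{Canning--Larson \cite[Lemma 9.9]{CL}, case $g=5$}]\label{low}
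For $n\le 12$, the image of $A_*(\M^3_{5,n})\to A^*(\M_{5,n})$ lies in the subring generated by the $\psi$ and $\kappa$ classes.
\end{theorem}

In Section \ref{dep}, Serre duality shows that on a curve in $\M^\circ$ the marked points $[v_i]\in\PP^4$ satisfy at most one relation $\sum a_iv_iv_i^\tr=0$, since two would give a pencil of degree at most $3$. In Section \ref{pf}, we absorb $\sqrt{a_i}$ into $v_i$. The relation becomes $MM^\tr=0$, which says that the rows of a matrix $M$ span an isotropic subspace. Theorem \ref{tool} then follows from the cell decomposition of an orthogonal Grassmannian. In Section \ref{fin}, we add the three equations of the curve and prove Theorem \ref{main}, using a standard lemma whose proof is in the appendix.

Section \ref{taut} is not needed for Theorem \ref{main}. It shows that $A^*(\M_{5,n})$ is tautological for $n\le 11$, which recovers the main theorem of \cite{Liu3}. To our knowledge the results for $n=11$ are new.

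The strategy of choosing the points first and the equations afterwards comes from \cite{CL,Liu1}, and the duality computation of Section \ref{dep} is the one used for $n\le 9$ in \cite[Proposition 2.1]{Liu1}. The link with orthogonal geometry belongs to the theory of self-associated points of Castelnuovo and Coble; see \cite{DO,EP,GHSV}. The finite-to-one parametrization by an orthogonal Grassmannian appears in \cite[Section 2.3]{GZ} and, with the same square root substitution, in \cite[Lemma 4.2]{RO}. Our contribution is the observation that for $n\le11$ this substitution accounts for every dependent configuration on the curve, however degenerate, and therefore controls the Chow groups.

\medskip
\textbf{Notation.} All Chow groups have rational coefficients; for quotient stacks they are those of \cite{EG}. We call $X$ \emph{Chow-finite} if $A_*(X)$ is finite dimensional. We put $V=k^5$ and $W=\Sym^2V^\vee$, and $\PP^4$ is the space of lines in $V$.

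\textbf{Convention.} Varieties may be reducible, and locally closed subsets carry their reduced structure.

\textbf{Characteristic hypothesis.} As in \cite{Liu2}, the ground field $k$ is algebraically closed and $\operatorname{char}k\notin\{2,3,5\}$.

\section{Dependent locus}\label{dep}

We recall the theorems of Noether and Petri in genus $5$ (see \cite{SD}). The canonical models of the curves which are neither hyperelliptic nor trigonal are exactly the smooth complete intersections $C\subset\PP^4$ of three quadrics. For such a curve, the map $W\to H^0(C,\omega_C^{\otimes2})$ is surjective with three-dimensional kernel.

\begin{defn}
For $v=(v_1,\dots,v_n)\in V^n$, let
\[
\ev_v\colon W\to k^n,\qquad Q\mapsto\bigl(Q(v_1),\dots,Q(v_n)\bigr),
\]
and let $\Rel(v)=\{a\in k^n:\sum_i a_iv_iv_i^\tr=0\}$. Let $B_c\subset V^n$ be the locus where $\dim\Rel(v)=c$.
\end{defn}

The entries of $v_iv_i^\tr$ are the values of the quadratic monomials at $v_i$. Thus $\Rel(v)$ is the annihilator of the image of $\ev_v$, and $B_c$ is the locus where $\ev_v$ has rank $n-c$. In particular, $B_0$ and $B_0\cup B_1$ are open in $V^n$.

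\begin{lemma}\label{one}
Let $C\subset\PP^4$ be a smooth complete intersection of three quadrics. Let $v_1,\dots,v_n$ represent distinct points $p_1,\dots,p_n$ of $C$, and put $\Gamma=p_1+\dots+p_n$. Then
\[
\dim\Rel(v)=h^0\bigl(C,\omega_C^{-1}(\Gamma)\bigr).
\]
If $n\le11$, then $v\in B_0\cup B_1$.
\end{lemma}

\begin{proof}
Since $W\to H^0(\omega_C^{\otimes2})$ is surjective and $H^1(\omega_C^{\otimes 2})=0$, the cokernel of $\ev_v$ is $H^1(\omega_C^{\otimes2}(-\Gamma))$. Serre duality gives the formula. If $n\le11$, then $\omega_C^{-1}(\Gamma)$ has degree $n-8\le3$. It cannot have two independent sections, because $C$ is neither hyperelliptic nor trigonal.
\end{proof}

\section{Proof of Theorem \ref{tool}}\label{pf}

We use three standard properties of rational Chow groups \cite[Sections 1.4, 1.8 and 3.3]{Fu}.
\begin{enumerate}
\item[(F1)] For $Z\subset X$ closed, $A_*(Z)\to A_*(X)\to A_*(X\setminus Z)\to0$ is exact. So open subsets of Chow-finite varieties are Chow-finite, and $X$ is Chow-finite if $Z$ and $X\setminus Z$ are.
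\item[(F2)] Pullback to the total space of a vector bundle is an isomorphism.
\item[(F3)] Pushforward along a proper surjective morphism is surjective.
\end{enumerate}

\begin{lemma}\label{iso}
For every $s\ge1$, the variety $Z_s$ of $5\times s$ matrices $M$ with $MM^\tr=0$ is Chow-finite.
\end{lemma}

\begin{proof}
The equation says that the rows of $M$ span an isotropic subspace for the standard symmetric bilinear form on $k^s$. By Witt's theorem, such a subspace lies in an isotropic subspace of dimension $\lfloor s/2\rfloor$. Let $\OG_s$ be the projective variety of isotropic subspaces of this dimension, and let $\mathcal S$ be its universal subbundle. A point of the total space of $\mathcal S^{\oplus5}$ is such a subspace together with five vectors in it. Taking these vectors as rows gives a proper surjective morphism
\[
\mathcal S^{\oplus5}\longrightarrow Z_s.
\]
The variety $\OG_s$ is paved by finitely many Schubert cells, so it is Chow-finite \cite[Example 1.9.1]{Fu}. Now apply (F2) and (F3).
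\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
As $\ev_v$ has constant rank on $B_1$, the rule $v\mapsto\Rel(v)$ is a morphism $B_1\to\PP^{n-1}$. For a nonempty set $I\subset\{1,\dots,n\}$, let $D_I\subset B_1$ be the locus where the nonzero coefficients of the relation are exactly those indexed by $I$. These loci partition $B_1$. If we remove them one at a time in order of increasing $|I|$, each is closed in what remains. By (F1), it is enough to show that each $D_I$ is Chow-finite.

Relabel so that $I=\{1,\dots,s\}$, and let $T=\{t\in(k^\times)^s:t_1=1\}$. Scaling the relation so that $a_1=1$ gives a morphism $D_I\to T$. Pulling back the squaring map $T\to T$, we obtain a finite \'etale surjection $\widetilde D_I\to D_I$, where
\[
\widetilde D_I=\Bigl\{(v,t)\in(B_0\cup B_1)\times T\ :\ \sum_{i=1}^s t_i^2\,v_iv_i^\tr=0\Bigr\}.
\]
Let $M$ be the matrix with columns $t_1v_1,\dots,t_sv_s$. The displayed equation reads $MM^\tr=0$, and the condition $v\in B_0\cup B_1$ is open. Hence the invertible change of variables $(v,t)\mapsto(M,v_{s+1},\dots,v_n,t)$ gives an open immersion
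\begin{equation}\label{chart}
\widetilde D_I\hookrightarrow Z_s\times V^{n-s}\times T.
\end{equation}
The target is open in a trivial vector bundle over $Z_s$. So $\widetilde D_I$ is Chow-finite by Lemma \ref{iso}, (F2) and (F1), and $D_I$ is Chow-finite by (F3).
\end{proof}

\section{Finiteness of $A^*(\M_{5,n})$}\label{fin}

From now on $1\le n\le11$.

\begin{defn}
Let $Y\subset V^n\times W^3$ be the locus of tuples $(v_1,\dots,v_n,Q_1,Q_2,Q_3)$ such that:
\begin{enumerate}
\item[(a)] $Q_j(v_i)=0$ for all $i$ and $j$;
\item[(b)] the $v_i$ are nonzero and represent distinct points of $\PP^4$, and the scheme $C=\{Q_1=Q_2=Q_3=0\}\subset\PP^4$ is a smooth curve.
\end{enumerate}
\end{defn}

Condition (a) is linear in the $Q_j$, and condition (b) is open.

\begin{prop}\label{Yfinite}
The variety $Y$ is Chow-finite.
\end{prop}

\begin{proof}
By Lemma \ref{one}, $Y$ is the union of its open part $Y_0$ over $B_0$ and its closed part $Y_1$ over $B_1$. The base $B_0$ is Chow-finite because it is open in $V^n$, and $B_1$ is Chow-finite by Theorem \ref{tool}. On $B_c$ the maps $\ev_v$ have constant rank, so their kernels form a vector bundle $\mathcal K_c$ of rank $15-n+c$. By definition, $Y_c$ is open in the total space of $\mathcal K_c^{\oplus3}$. We conclude by (F2) and (F1).
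\end{proof}

Let $f\colon\mathcal C\to\M^\circ$ be the universal curve, with sections $\sigma_1,\dots,\sigma_n$. Put
\[
\mathcal L=\omega_f\otimes f^*\sigma_1^*\omega_f^{-1},
\qquad
\mathcal N=\ker\bigl(\Sym^2f_*\mathcal L\to f_*(\mathcal L^{\otimes2})\bigr).
\]
Then $\sigma_1^*\mathcal L$ is canonically trivial, and $f_*\mathcal L$ and $\mathcal N$ are vector bundles of ranks $5$ and $3$.

\begin{lemma}\label{frames}
The morphism $Y\to\M^\circ$ sending a tuple to $(C,[v_1],\dots,[v_n])$ is the fiber product of the frame bundles of
\begin{equation}\label{bundles}
f_*\mathcal L,\qquad \mathcal N,\qquad \sigma_2^*\mathcal L^{-1},\ \dots,\ \sigma_n^*\mathcal L^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a family in $\M^\circ$ over any base. A frame of $f_*\mathcal L$ embeds it canonically in $\PP^4$ and identifies $\mathcal L$ with $\OO(1)$. A frame of $\mathcal N$ is then a triple of quadrics cutting out the family. A frame of $\sigma_i^*\mathcal L^{-1}=\sigma_i^*\OO(-1)$ is a vector $v_i$ representing the $i$-th point, and for $i=1$ we use the canonical frame. This produces a tuple satisfying (a) and (b).

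Conversely, such a tuple defines a family in $\M^\circ$ with $\omega_f\cong\OO(1)$, by adjunction. There is then a unique isomorphism $\OO(1)\cong\mathcal L$ carrying the trivialization along $\sigma_1$ given by $v_1$ to the canonical one. Under it, the coordinates of $\PP^4$, the $Q_j$ and $v_2,\dots,v_n$ become frames of the bundles \eqref{bundles}. The two constructions are mutually inverse and commute with base change. (In particular, the scheme defined by (a) and (b) is smooth, so it agrees with the reduced scheme $Y$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{frames} and \ref{framechow},
\begin{equation}\label{quot}
A^*(Y)=A^*(\M^\circ)/J,
\end{equation}
where $J$ is the ideal generated by the finitely many Chern classes of positive degree of the bundles \eqref{bundles}. By Proposition \ref{Yfinite} and induction on $d$, each $A^d(\M^\circ)$ is finite dimensional. The tautological ring is also finite dimensional in each degree. By Theorem \ref{low} and the exact sequence
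\begin{equation}\label{exc}
A_*(\M^3_{5,n})\to A^*(\M_{5,n})\to A^*(\M^\circ)\to0,
\end{equation}
each $A^d(\M_{5,n})$ is finite dimensional. Since $\M_{5,n}$ is a Deligne--Mumford stack of dimension $12+n$, these groups vanish for $d>12+n$. So $A^*(\M_{5,n})$ is finite dimensional over $\QQ$, and in particular is a finitely generated $\QQ$-algebra.
\end{proof}

\section{Tautological generation of $A^*(\M_{5,n})$}\label{taut}

The parametrization \eqref{chart} also identifies the generators.

\begin{theorem}\label{tautthm}
For $1\le n\le11$, the ring $A^*(\M_{5,n})$ is tautological.
\end{theorem}

We call a class on a smooth locally closed subvariety of $Y$ tautological if it is pulled back from a tautological class on $\M^\circ$. The Chern classes of $f_*\omega_f$ and $f_*(\omega_f^{\otimes2})$ are tautological by Grothendieck--Riemann--Roch \cite{Mu}. Hence so are those of the bundles \eqref{bundles}.

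By Lemma \ref{frames}, $Y$ is smooth of dimension $(12+n)+25+9+(n-1)=45+2n$. Let $X_I\subset Y$ be the preimage of $D_I$, and put $s=|I|$.

\begin{lemma}\label{strata}
Suppose that $X_I$ is nonempty. Then $s=8$, $10$ or $11$, and $X_I$ is smooth and irreducible of codimension $4$, $3$ or $2$ in $Y$, respectively. Every class in $A^*(X_I)$ is tautological.
\end{lemma}

\begin{proof}
Take $I=\{1,\dots,s\}$ and put $r=\lfloor s/2\rfloor$. At a point of $X_I$, let $\Gamma_I=p_1+\dots+p_s$. Lemma \ref{one}, applied to these $s$ points, gives $h^0(\omega_C^{-1}(\Gamma_I))>0$. So either $s=8$ and $\Gamma_I$ is a canonical divisor, or $s\ge9$. The matrix $M$ of \eqref{chart} has rank $5-h^0(\omega_C(-\Gamma_I))$, which is $4$ in the first case and $5$ in the second. Its row space is isotropic, so this rank is at most $r$. Hence $s\in\{8,10,11\}$ and $M$ has rank exactly $r$.

Over the open set of matrices of rank $r$, the map $\mathcal S^{\oplus5}\to Z_s$ is an isomorphism, with inverse given by the row space. Therefore the finite \'etale cover $\widetilde X_I=X_I\times_{D_I}\widetilde D_I$ of $X_I$ is open in a vector bundle of rank $3(16-n)$, the pullback of $\mathcal K_1^{\oplus3}$, over an open subset of $\mathcal S^{\oplus5}\times V^{n-s}\times T$. Thus $X_I$ is smooth of dimension
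\[
\dim\OG_s+5r+5(n-s)+(s-1)+3(16-n).
\]
For $s=8,10,11$ we have $\dim\OG_s=6,10,15$, so this dimension is $41+2n$, $42+2n$, $43+2n$, respectively.

The variety $\OG_{11}$ is irreducible. For even $s$, the variety $\OG_s$ has two components, and they are exchanged by changing the sign of one coordinate of $k^s$. The deck transformation $t_2\mapsto-t_2$ therefore exchanges the two components of $\widetilde X_I$. In all cases, a component $X'$ of $\widetilde X_I$ maps finitely onto $X_I$, so $X_I$ is irreducible.

The rational Chow ring of each component of $\OG_s$ is generated by the Chern classes of $\mathcal S$ \cite[Sections 85--86]{EKM}. By (F1) and (F2), so is $A^*(X')$. On $X'$, rescaling by the $t_i$ identifies $\mathcal S$ with the pullback of the rank $r$ bundle
\[
\mathcal G=\operatorname{im}\Bigl(V^\vee\otimes\OO_{X_I}\to\OO_{X_I}^{\oplus s}\Bigr),\qquad \ell\mapsto\bigl(\ell(v_1),\dots,\ell(v_s)\bigr).
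\]
By (F3) and the projection formula, the Chern classes of $\mathcal G$ generate $A^*(X_I)$.

If $s=10$ or $11$, then $r=5$ and $\mathcal G$ is trivial. If $s=8$, then $\mathcal G$ is the quotient of $V^\vee\otimes\OO_{X_I}$ by the line bundle $\mathcal H$ of linear forms vanishing on $\Gamma_I$. As $C$ has degree $8$, a nonzero form of this kind has a simple zero on $C$ at $p_1$. Its derivative there gives an isomorphism $\mathcal H\cong\sigma_1^*(\omega_f\otimes\mathcal L)=\sigma_1^*\omega_f$. So $c(\mathcal G)=(1+\psi_1)^{-1}$ is tautological.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tautthm}]
Remove the nonempty $X_I$ from $Y$ one at a time, in order of increasing $|I|$. Let $U$ be the open set that remains just before a given $X_I$ is removed. Within $U$, the set $X_I$ is exactly the closed locus where the points indexed by $I$ satisfy a relation. For $s=8$, Lemma \ref{one} shows that this means they lie on a hyperplane. So $X_I$ is the locus in $U$ where the evaluation map
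\[
f_*\omega_f\to\bigoplus_{i\in I}\sigma_i^*\omega_f\quad(s=8),
\qquad
f_*(\omega_f^{\otimes2})\to\bigoplus_{i\in I}\sigma_i^*\omega_f^{\otimes2}\quad(s=10,11)
\]
fails to have maximal rank. (The first map is used in the same way in \cite[Proposition 3.1]{Liu1}.) The sources have ranks $5$ and $12$, so the expected codimensions are $4$ and $13-s$.

By Lemma \ref{strata}, $X_I$ is irreducible of the expected codimension. Porteous' formula \cite[Theorem 14.4]{Fu} therefore expresses a positive multiple of $[X_I]\in A^*(U)$ as a polynomial in the Chern classes of the source and target, so $[X_I]$ is tautological. By Lemma \ref{strata} and the projection formula, the whole image of $A_*(X_I)\to A^*(U)$ is tautological.

When all the $X_I$ have been removed, we are left with $Y_0$. It is open in a vector bundle over an open subset of $V^n$, so $A^*(Y_0)=\QQ$. Restoring the $X_I$ in reverse order and using (F1), we find that $A^*(Y)$ is tautological. The ideal $J$ in \eqref{quot} is generated by tautological classes of positive degree, so $A^*(\M^\circ)$ is tautological by induction on the degree. Theorem \ref{low} and \eqref{exc} finish the proof.
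\end{proof}

\appendix

\section{The Chow ring of a frame bundle}

The following lemma is well known; compare \cite{Vi}. Its proof uses (F1) and (F2), which also hold for quotient stacks \cite{EG}.

\begin{lemma}\label{framechow}
Let $\mathcal E$ be a vector bundle of rank $e$ on a smooth quotient stack $\mathcal X$, and let $F$ be its frame bundle. Then pullback induces an isomorphism
\[
A^*(\mathcal X)/\bigl(c_1(\mathcal E),\dots,c_e(\mathcal E)\bigr)\cong A^*(F).
\]
\end{lemma}

\begin{proof}
Let $F_j\to\mathcal X$ parametrize $j$-tuples of independent vectors in $\mathcal E$, so that $F_0=\mathcal X$ and $F_e=F$. On $F_j$ these vectors span a trivial subbundle $\mathcal T\subset\mathcal E|_{F_j}$, and $F_{j+1}$ is the complement of $\mathcal T$ in the total space of $\mathcal E|_{F_j}$. By (F2), both total spaces have Chow ring $A^*(F_j)$. The subbundle $\mathcal T$ is the zero locus of a regular section of the pullback of $\mathcal E/\mathcal T$, so pushforward from $\mathcal T$ is multiplication by $c_{e-j}(\mathcal E/\mathcal T)=c_{e-j}(\mathcal E)$. By (F1), $A^*(F_{j+1})=A^*(F_j)/(c_{e-j}(\mathcal E))$, and the lemma follows by induction on $j$.
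\end{proof}

\begin{thebibliography}{99}

\bibitem{CL}
S. Canning and H. Larson, \textit{On the Chow and cohomology rings of moduli spaces of stable curves}, J. Eur. Math. Soc. \textbf{28} (2026), no.~9, 3869--3918; arXiv:2208.02357.

\bibitem{DO}
I. Dolgachev and D. Ortland, \textit{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem{EG}
D. Edidin and W. Graham, \textit{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{EP}
D. Eisenbud and S. Popescu, \textit{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem{EKM}
R. Elman, N. Karpenko and A. Merkurjev, \textit{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ., vol.~56, 2008.

\bibitem{Fu}
W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GHSV}
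A. Geiger, S. Hashimoto, B. Sturmfels and R. Vlad, \textit{Self-dual matroids from canonical curves}, arXiv:2212.05910.

\bibitem{GZ}
A. Geiger and F. Zaffalon, \textit{The self-projecting Grassmannian}, arXiv:2511.21442.

\bibitem{Iz}
E. Izadi, \textit{The Chow ring of the moduli space of curves of genus 5}, The moduli space of curves (Texel Island, 1994), Progr. Math., vol.~129, Birkh\"auser, 1995, pp.~267--304.

\bibitem{Liu1}
Y. Liu, \textit{On the Chow rings of the moduli spaces $\M_{5,8}$ and $\M_{5,9}$}, arXiv:2509.02950.

\bibitem{Liu2}
Y. Liu, \textit{Finiteness of the Chow ring of $\M_{5,10}$}, arXiv:2609.36425.

\bibitem{Liu3}
Y. Liu, \textit{On the Chow ring of the moduli space $\M_{5,10}$}, arXiv:2612.14318.

\bibitem{Mu}
D. Mumford, \textit{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~271--328.

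\bibitem{RO}
\'A. D. R\'{\i}os Ortiz, \textit{The moduli of curves is stably rational for $g\le10$}, arXiv:2612.18104.

\bibitem{SD}
B. Saint-Donat, \textit{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. \textbf{206} (1973), 157--175.

\bibitem{Vi}
A. Vistoli, \textit{Chow groups of quotient varieties}, J. Algebra \textbf{107} (1987), 410--424.

\end{thebibliography}

\end{document}
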